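\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar{\beta}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The cohomology of motivic $A(2)$ by reduction modulo $\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Isaksen's presentation of the cohomology of
motivic $A(2)$ over an algebraically closed field of characteristic zero.
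Modulo $\tau$, a Koszul complex on two elements identifies the cohomology
with a fiber product of two explicit commutative rings. The long exact
sequence for multiplication by $\tau$ then supplies the generators and
relations, and shows that the relations are complete.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of Isaksen's presentation
\cite[Theorem 4.13]{I} of the ring
\[
E=\Ext_{A(2)}(\M_2,\M_2).
\]
Here $\M_2=\F_2[\tau]$, and $A(2)$ is the algebra of motivic Steenrod
operations generated by $\Sq^1$, $\Sq^2$, and $\Sq^4$, over an
algebraically closed field of characteristic zero. The presentation has
$15$ generators and $77$ relations, and it appears below as
Theorem \ref{thm:main}. The ring $E$ is the Adams $E_2$-term for the
motivic modular forms spectrum of \cite{GIKR}.

The classical ring, obtained by setting $\tau=1$, was computed by Shimada
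and Iwai \cite{SI}. Bruner and Rognes \cite{BR} treat it with the
Davis--Mahowald spectral sequence and machine calculation. The proof in
\cite{I} imports the differentials of the classical May spectral sequence
\cite{M}, finds generators and relations for the successive motivic pages,
and resolves the hidden extensions with threefold and fourfold Massey
products. With that calculation in hand, Baer \cite{Ba} computed the
cohomology $H$ of $A(2)/\tau$ by a May spectral sequence, and described the
long exact sequence that relates $H$ to $E$.

We use the same exact sequence, but we start from $H$. The substitution
\[
h_0=ap,\qquad h_2=aq,\qquad h_{20}=tp,\qquad h_{21}=tq
\]
turns the calculation of $H$, including its products, into that of a
Koszul complex on two elements. Every relation can then be checked modulo
$\tau$ by substitution. Restriction to one abelian subgroup and a
comparison of degrees remove most of the possible error terms. Five
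relations come from a single cochain formula, and the rest come from the
$E$-linearity of the connecting map $\beta\colon H\to E$. For instance,
one of the hidden extensions of \cite{I} becomes
\[
\nu u=\nu\beta(b)=\beta(h_2b^2)=\tau h_2^2g.
\]
The argument needs no classical calculation, no May differentials, no
Massey product identities, and no computer. The only motivic input is the
formula for the dual Hopf algebra.

Several devices are borrowed. Replacing the cobar complex by a small
noncommutative quotient goes back to Shimada and Iwai \cite{SI}; see also
Priddy \cite{P}. Our elements $x$, $y$, $z$, $b$, and $k$ are May's
$h_{20}$, $h_{21}$, $h_{30}$, $b_{30}$, and $h_0(1)$, and the formulas that
we derive for their differentials reflect the May differentials listed in
\cite{I}. The Chow degree is a standard tool. It is applied to $A(2)$ in
\cite{IKLRZ}.

\subsection{Organization of the paper}

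Section \ref{sctn:background} fixes notation and constructs two quotients
of the cobar complex. Section \ref{sctn:H} computes $H$. Section
\ref{sctn:beta} determines which elements of $H$ lift to $E$. Section
\ref{sctn:ring} states and proves the presentation.

\section{Background}
\label{sctn:background}

By Voevodsky's work \cite{V1} \cite{V2}, recalled in
\cite[Section 2.1]{Ba}, the dual of $A(2)$ is the Hopf algebra
\[
A(2)_*=\M_2[\tau_0,\tau_1,\tau_2,\xi_1,\xi_2]/
(\tau_0^2+\tau\xi_1,\ \tau_1^2+\tau\xi_2,\ \tau_2^2,\ \xi_1^4,\ \xi_2^2).
\]
The elements $\tau_0$ and $\xi_1$ are primitive. The other reduced
coproducts are
\begin{equation}
\label{eq:coprod}
\tau_1\mapsto\xi_1\otimes\tau_0,\qquad
\xi_2\mapsto\xi_1^2\otimes\xi_1,\qquad
\tau_2\mapsto\xi_2\otimes\tau_0+\xi_1^2\otimes\tau_1.
\end{equation}
We call $\tau_0,\xi_1,\xi_1^2,\tau_1,\xi_2,\tau_2$ the \emph{letters}.
The products of distinct letters form an $\M_2$-basis.

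\subsection{$\Ext$ groups}

Let $(\Omega,D)$ be the reduced cobar complex. Its cohomology $E$ and the
cohomology $H$ of $\Omega/\tau$ are commutative rings. They are graded by
stem, Adams filtration, and weight, written $(s,f,w)$, and all elements
below are homogeneous. The element $\tau$ has degree $(0,0,-1)$. The six
letters give cochains of degrees
\[
(0,1,0),\quad(1,1,1),\quad(3,1,2),\quad(2,1,1),\quad(5,1,3),\quad(6,1,3).
\]
We use three auxiliary gradings:
\[
\chi=s+f-2w,\qquad \mu=2s-3w,\qquad \omega=4s+f \pmod{12}.
\]
The Chow degree $\chi$ is non-negative on $\Omega$ and is preserved by
$D$. Since $\chi(\tau)=2$, the complexes $\Omega$ and $\Omega/\tau$ agree
when $\chi\leq1$.

Write $\bar m\in H$ for the reduction of $m\in E$. In the long exact
sequence
\[
\cdots\longrightarrow E\xrightarrow{\ \tau\ }E\longrightarrow H
\xrightarrow{\ \beta\ }E\xrightarrow{\ \tau\ }E\longrightarrow\cdots,
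\]
the map $\beta$ is $E$-linear of degree $(-1,1,1)$. It lowers $\chi$ by
$2$ and $\mu$ by $5$. Its reduction $\bb\colon H\to H$ is a derivation.
Exactness gives
\begin{equation}
\label{eq:nontorsion}
\tau m\neq0\quad\text{whenever}\quad \bar m\notin\im\bb.
\end{equation}

\subsection{Two quotients of the cobar complex}

Divide $\Omega$ by the differential ideal generated by the cochains $[v]$,
where $v$ is a product of two or more distinct letters. Write
$h_0,h_1,h_2,x,y,z$ for the images of the six letters, in the order above.
Setting $\tau=0$ gives a further quotient $\pi\colon\Omega\to\Lambda$.
Setting $h_2=0$ instead gives $\pi'\colon\Omega\to\Lambda'$.

\begin{lemma}
\label{lem:models}
The algebras $\Lambda$ and $\Lambda'$ are defined by the relations that
their generators commute, with the following exceptions:
\begin{align*}
[h_1,x]&=h_0h_2, & [h_1,y]&=h_2^2 &&\text{in }\Lambda,\\
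[h_0,x]&=\tau h_1^2, & [h_0,z]&=\tau h_1y &&\text{in }\Lambda'.
\end{align*}
Both have bases of ordered monomials. The differential is given by
\[
Dh_i=0,\qquad Dx=h_0h_1,\qquad Dy=h_1h_2,\qquad Dz=h_0y+h_2x.
\]
The map $\Omega/\tau\to\Lambda$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The relations are the images of the cochains $D[v]$. Expand the coproduct
of $v$ as a product over its letters. A term contributes only if each side
of the tensor sign is a multiple of a single letter. In both quotients we
may also discard multiples of $\tau h_2$.

Terms with exactly one factor on each side give the commutators. A longer
product of letters is a non-zero multiple of a letter only if it is
\[
\xi_1\xi_1,\quad \tau_0\tau_0,\quad \tau_1\tau_1,\quad
\tau_0\tau_0\xi_1,\quad\text{or}\quad\tau_0^4.
\]
The last two give multiples of $\tau h_2$. So does $\tau_1\tau_1$, because
it must involve the term $\xi_1^2\otimes\tau_1$. By \eqref{eq:coprod}, the
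remaining contributions are
\begin{gather*}
(\xi_1\otimes1)(\xi_1\otimes\tau_0),\qquad
(1\otimes\xi_1)(\xi_1^2\otimes\xi_1),\\
(1\otimes\tau_0)(\xi_1\otimes\tau_0),\qquad
(1\otimes\tau_0)(\xi_2\otimes\tau_0).
\end{gather*}
These give the four exceptions. Each algebra is therefore obtained from a
polynomial ring by adjoining one variable, $h_1$ or $h_0$, that acts by a
derivation. This gives the bases.

Finally, assign the letters filtrations $1,1,1,3,3,5$, as in
\cite[Section 3.2]{R}. The associated graded map of
$\Omega/\tau\to\Lambda$ is the standard quasi-isomorphism from the cobar
complex of an exterior coalgebra on six primitives to a polynomial ring on
six generators. The filtrations are finite in each degree.
\end{proof}

The map $\Omega/\tau\to\Lambda$ is surjective, so its kernel is acyclic.
We will use the following consequence.
\begin{equation}
\label{eq:lift}
\begin{gathered}
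\text{If $F$ is a cocycle in $\Omega/\tau$ and $\pi F=D\phi$,}\\
\text{then $F=D\Phi$ for some $\Phi$ with $\pi\Phi=\phi$.}
\end{gathered}
\end{equation}
There are further quotient maps
\[
\sigma\colon\Lambda\to\Lambda/(h_0,h_2)=\F_2[h_1,x,y,z],\qquad
\rho\colon\Lambda'\to\Lambda'/(h_0,h_1)=\M_2[x,y,z],
\]
whose targets have zero differential. We use the same names for their
composites with $\pi$ and $\pi'$, and for the induced maps on cohomology.

\section{The cohomology modulo $\tau$}
\label{sctn:H}

Put $b=z^2$ and $k=xy+h_1z$. Let
\[
Y=\F_2[h_1,x^2,y^2,b,k]\subset\F_2[h_1,x,y,z].
\]
This ring is free over $\F_2[h_1,x^2,y^2,b]$ on $1$ and $k$, and
$k^2=x^2y^2+h_1^2b$.

Introduce variables $a,t,p,q$. Call a monomial \emph{balanced} if its
total degree in $a,t$ equals its total degree in $p,q$. Let $T$ be the
span of the balanced monomials in
\[
\F_2[a,t^4,p,q,b]/(a^3q).
\]
With $x=tp$ and $y=tq$, we regard $T/(aT\text{-part})$, that is, the image
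of $T$ under $a\mapsto0$, as a subring of $Y/h_1=\F_2[x^2,xy,y^2,b]$.

\begin{prop}
\label{prop:H}
There is a ring map $\lambda\colon H\to T$ such that $(\sigma,\lambda)$ is
an isomorphism
\[
H\cong\{(\phi,\phi')\in Y\times T:\ \phi|_{h_1=0}=\phi'|_{a=0}\}.
\]
\end{prop}

\begin{proof}
Form $K$ by adjoining $h_1$ to $\F_2[a,t,p,q]$, where $a,p,q$ are central
cocycles and
\[
[h_1,t]=a^2q,\qquad Dt=ah_1,\qquad Dh_1=0.
\]
Let $K_0$ be its balanced part. The substitution
\[
h_0=ap,\qquad h_2=aq,\qquad x=tp,\qquad y=tq
\]
defines a map of differential algebras $\Lambda\to K_0[z]$, where $z$ is a
central cocycle in the target.

Deleting the odd powers of $z$ gives a surjective chain map
$\Lambda\to K_0[b]$. Let $\Lambda_0\subset\Lambda$ be the part even in
$z$, and let $\kappa=h_0y+h_2x$. Since $\kappa$ generates the relations
among $ap,aq,tp,tq$, the kernel is $\kappa\Lambda_0\oplus z\Lambda_0$.
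This is acyclic, because $Dz=\kappa$ is a central non-zero-divisor. Thus
\begin{equation}
\label{eq:even}
H\cong H(K_0)[b]\quad\text{as $\F_2[b]$-modules.}
\end{equation}

The algebra $K$ is a free left module over $\F_2[h_1,a,t^4,p,q]$ on
$1,t,t^2,t^3$, and
\[
Dt=ah_1,\qquad D(t^2)=a^3q,\qquad D(t^3)=a\eta,
\qquad\text{where }\eta=h_1t^2+a^2qt.
\]
This is the Koszul complex on $ah_1$ and $a^3q$, whose only syzygy is
$\eta$. Also $\eta^2=h_1^2t^4$, and $[h_1,\eta]=a^4q^2$ is a boundary.
Hence
\[
H(K)=\F_2[h_1,a,t^4,p,q,\eta]/(ah_1,\ a^3q,\ a\eta,\ \eta^2+h_1^2t^4).
\]
Setting $h_1=\eta=0$ maps $H(K_0)[b]$ onto $T$. The specialization $a=0$,
$\eta=h_1t^2$ carries the kernel isomorphically onto the multiples of
$h_1$ in $Y'=\F_2[h_1,x^2,xy,y^2,b]$. So $H(K_0)[b]$ is the fiber product
of $Y'$ and $T$ over $Y'/h_1$. It remains to restore the odd powers of
$z$.

Let $\lambda$ be the ring map $H\to H(K_0)[z]$ followed by setting
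$h_1=\eta=0$. By \eqref{eq:even}, the ring map $H\to H(K_0)$ given by
$z=0$ is onto with kernel $bH$. Therefore $H$ is generated by $b$ and by
lifts of
\[
h_1,\quad ap,\quad aq,\quad \eta p^iq^{2-i},\quad t^4p^iq^{4-i}.
\]
These generators have
\begin{equation}
\label{eq:mu}
\mu\in\{-1,0,1,4,6\}.
\end{equation}
A monomial in $a,t^4,p,q,z$ containing $t^{4j}z^n$ has $\mu=4j+3n$, which
is odd and at least $3$ when $n$ is odd. Thus $\lambda$ lands in $T$.

Finally, $\Lambda/(h_2)$ is commutative, with differential
$h_0\vartheta$, where $\vartheta=h_1\partial_x+y\partial_z$. Since
$\vartheta x=h_1$, $\vartheta z=y$, and $\vartheta(xz)=k$, we have
\[
\sigma(H)\subset\ker\vartheta=\F_2[h_1,x^2,y,b]\{1,k\}.
\]
Deleting odd powers of $z$ is injective on this module. It carries $Y$
onto $Y'$ without changing anything modulo $h_1$, and it carries
$\sigma(H)$ into $Y'$. Hence $\sigma(H)\subset Y$, and \eqref{eq:even}
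shows that $(\sigma,\lambda)$ is bijective onto the stated fiber product.
\end{proof}

The columns $\sigma$ and $\lambda$ of Table \ref{table:gen} define fifteen
elements of $H$. We abbreviate Isaksen's $\Delta h_1$, $\Delta c$, and
$\Delta u$ to $\gamma$, $\delta$, and $\eps$. In $H$ we have
\[
\alpha=h_0b,\quad \nu=h_2b,\quad \gamma=h_1b^2,\quad \delta=cb^2,\quad
\eps=ub^2,\quad \Delta^2=b^4.
\]
The last column of the table is explained in Lemma \ref{lem:gens}.

\begin{table}[!htbp]
\caption{The generators}
\label{table:gen}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
generator & $(s,f,w)$ & $\chi$ & $\sigma$ & $\lambda$ & $\rho$\\
\hline
$h_0$ & $(0,1,0)$ & 1 & $0$ & $ap$ & $0$\\
$h_1$ & $(1,1,1)$ & 0 & $h_1$ & $0$ & $0$\\
$h_2$ & $(3,1,2)$ & 0 & $0$ & $aq$ & $0$\\
$P$ & $(8,4,4)$ & 4 & $x^4$ & $t^4p^4$ & $x^4$\\
$c$ & $(8,3,5)$ & 1 & $h_1k$ & $0$ & $0$\\
$u$ & $(11,3,7)$ & 0 & $h_1y^2$ & $0$ & $0$\\
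$\alpha$ & $(12,3,6)$ & 3 & $0$ & $apb$ & $\tau xy^2$\\
$d$ & $(14,4,8)$ & 2 & $k^2$ & $t^4p^2q^2$ & $x^2y^2$\\
$\nu$ & $(15,3,8)$ & 2 & $0$ & $aqb$ & $\tau y^3$\\
$e$ & $(17,4,10)$ & 1 & $ky^2$ & $t^4pq^3$ & $xy^3$\\
$g$ & $(20,4,12)$ & 0 & $y^4$ & $t^4q^4$ & $y^4$\\
$\gamma=\Delta h_1$ & $(25,5,13)$ & 4 & $h_1b^2$ & $0$ & $\tau^2y^5$\\
$\delta=\Delta c$ & $(32,7,17)$ & 5 & $h_1kb^2$ & $0$ & $0$\\
$\eps=\Delta u$ & $(35,7,19)$ & 4 & $h_1y^2b^2$ & $0$ & $0$\\
$\Delta^2$ & $(48,8,24)$ & 8 & $b^4$ & $b^4$ & $z^8$\\
\hline
\end{tabular}
\end{table}

\section{The connecting homomorphism}
\label{sctn:beta}

\subsection{The Bockstein}

In $\Lambda'$ we have $D(x^2)=\tau h_1^3$, $Db=\tau h_1y^2$, and $Dk=0$.
Thus $D=\tau\partial$ on the commutative subring $Y[\tau]$, where
$\partial$ is the derivation of $Y$ with
\[
\partial(x^2)=h_1^3,\qquad \partial b=h_1y^2,\qquad
\partial h_1=\partial(y^2)=\partial k=0.
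\]

\begin{lemma}
\label{lem:partial}
\mbox{}
\begin{enumerate}
\item
If $D\Phi=\tau M+[\xi_1^2]F$ in $\Omega$ and $\sigma\Phi\in Y$, then
$\sigma M=\partial\sigma\Phi$.
\item
The Bockstein on $H$ is $\bb(\phi,\phi')=(\partial\phi,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi'\Phi\equiv\sigma\Phi$ modulo $h_0\Lambda'+\tau\Lambda'$, and
$D\Lambda'\subset h_0\Lambda'+\tau\Lambda'$. Applying $D$ gives
\[
\tau\pi'M\equiv\tau\partial\sigma\Phi\pmod{h_0\Lambda'+\tau^2\Lambda'}.
\]
Since $\Lambda'/h_0\Lambda'$ is free over $\M_2$, we may divide by $\tau$.
This proves (1).

The case $F=0$ gives the first component of (2). The second component
$\lambda\bb$ is a derivation that lowers $\mu$ by $5$. It vanishes on the
generators \eqref{eq:mu}, because $\mu$ is even and non-negative on $T$.
\end{proof}

\begin{defn}
\label{defn:basis}
Let $W$ be the set of monomials $g^n$, $dg^n$, $eg^n$, and $deg^n$ for
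$n\geq0$. Each of the following sets is understood to include all
multiples of its members by monomials in $P$ and $\Delta^2$.
\begin{enumerate}
\item
$\cL$ consists of the monomials in Table \ref{table:basis}, together with
$h_0^i\alpha^j$ for $j\leq3$ and $i+j\geq3$.
\item
$\cT$ consists of the monomials not in $\cL$ that have one of the forms
\[
h_1^n\{1,\gamma\}W,\qquad
h_1^n\{c,u,cd,ce,\delta,\eps,d\delta,e\delta\}g^l\qquad(n,l\geq0).
\]
\item
$\cB=\cL\cup\cT$.
\item
$\cC$ consists of the regular monomials in rows $0$, $1$, $3$, and $4$ of
Table \ref{table:basis}.
\end{enumerate}
\end{defn}

\begin{table}[!htbp]
\caption{Monomials in $\cL$}
\label{table:basis}
\begin{tabular}{|r|l|l|}
\hline
$\omega$ & regular & sporadic\\
\hline
0 & $W$ & \\
1 & $h_0,\ h_0d,\ h_2W$ & \\
2 & $h_0^2,\ h_0h_2,\ h_0h_2d,\ h_2^2W$ & $h_1\gamma$\\
3 & $\alpha,\ \alpha d,\ \nu W$ & $h_1^3,\ \delta$\\
4 & $h_0\alpha,\ h_0\nu,\ h_0\nu d,\ h_2\nu W$ & $h_1c$\\
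5 & $h_1W$ & \\
6 & $\alpha^2,\ \alpha\nu,\ \alpha\nu d,\ \nu^2W$ & \\
7 & & $h_1^2\gamma$\\
8 & & $h_1\delta$\\
9 & $\gamma W$ & \\
10 & & $h_1^2$\\
11 & & $c$\\
\hline
\end{tabular}
\end{table}

The exponents of $q$ in $\lambda(W)$ are $0,2,3,4,5,\dots$, each occurring
once. Consequently, in each of rows $1$, $2$, $3$, $4$, and $6$, every
exponent of $q$ occurs for exactly one regular monomial, and it occurs
with the least possible power of $t^4$.

\begin{lemma}
\label{lem:basis}
The set $\cT$ is a basis of $\im\bb$, and the disjoint union
$\cB\sqcup b^2\cC$ is a basis of $\ker\bb$.
\end{lemma}

\begin{proof}
The ring $\F_2[h_1,x^2,y^2,b]$ is free over $\F_2[h_1,y^2,x^4,b^2]$ on
$1,x^2,b,x^2b$. The derivation $\partial$ takes these elements to
$0,h_1^3,h_1y^2,h_1k^2$, and it commutes with multiplication by $k$.
Therefore $\ker\partial$ has a basis of monomials
\begin{equation}
\label{eq:kernel}
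h_1^nk^iy^{2j}\cdot(\text{a monomial in $x^4$ and $b^2$}),\qquad i\leq3.
\end{equation}
The image of $\partial$ is spanned by those with $n\geq3$, together with
those for which $n\geq1$ and either $j\geq1$ or $i\geq2$.

Grade $Y$ by the parity of the total degree in $x^2,y^2,k$. Then
$\partial$ reverses parity, and
$\sigma(H)=Y^{\mathrm{even}}\oplus h_1Y^{\mathrm{odd}}$. So $\im\bb$ is
spanned by the odd monomials of $\im\partial$ and by $h_1$ times the even
ones. These are exactly the elements of $\cT$.

A basis of $\ker\bb$ has three parts.
\begin{itemize}
\item
The monomials \eqref{eq:kernel} with $n\geq1$. These are the members of
$\cB$ that involve one of $h_1,c,u,\gamma,\delta,\eps$.
\item
Lifts of the even monomials \eqref{eq:kernel} with $n=0$. These are given
by row $0$ and its multiples by $b^2$.
\item
The monomials of $T$ containing $a^ib^n$ with $i\geq1$. For $i=1$, rows
$1$ and $3$ supply $n\equiv0,1\pmod4$, and their multiples by $b^2$ supply
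the rest. For $i=2$, rows $2$, $4$, and $6$ supply $n\equiv0,1,2$, and
$b^2$ times row $4$ supplies the rest. For $i\geq3$, the variable $q$ does
not occur, and the monomials in $h_0,\alpha,P,\Delta^2$ supply everything.
\qedhere
\end{itemize}
\end{proof}

\subsection{Lifting the generators}

\begin{lemma}
\label{lem:gens}
The elements of Table \ref{table:gen} have lifts to $E$ with the listed
values of $\rho$, such that
\[
\beta(b)=u,\qquad \beta(b^2)=\tau h_2g,\qquad \beta(b^3)=\eps.
\]
\end{lemma}

\begin{proof}
All fifteen elements lie in $\ker\bb$. Since $E=H$ when $\chi\leq1$, those
with $\chi\leq3$ lift. Define $u$ and $\eps$ to be $\beta(b)$ and
$\beta(b^3)$, which have the correct reductions.

The part of $H$ with $\chi=0$ is spanned by $h_1^ng^l$, $h_1^nug^l$,
$h_2g^l$, and $h_2^2g^l$. It vanishes for $(s,f)=(7,5)$ and $(47,9)$, and
it is spanned by $h_2g$ for $(s,f)=(23,5)$. Both $\beta(P)$ and
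$\beta(b^2)$ are $\tau$ times classes with $\chi=0$. Hence $P$ lifts, and
$\beta(b^2)$ is $0$ or $\tau h_2g$.

The class $b^2$ lifts modulo $\tau^2$. The Bockstein on the commutative
ring $H(\Omega/\tau^2)$ is a derivation, so it kills squares. Thus $b^4$
lifts modulo $\tau^4$, and $\beta(b^4)$ is $\tau^3$ times a class with
$\chi=0$ and $(s,f)=(47,9)$. So $\Delta^2$ lifts.

To show that $\beta(b^2)\neq0$, let $G=\Spec A(2)_*$, and let $N$ be the
normal subgroup defined by $\tau_0=\xi_1=0$. The coordinate ring of $N$ is
an exterior coalgebra on $\tau_1,\xi_2,\tau_2$. Its cohomology is
$\M_2[x,y,z]$, and $\rho$ is the restriction map. Inner automorphisms act
trivially on cohomology, so the image of $\rho$ is fixed by conjugation by
the universal point $\theta$ of $G$. Solving $\theta n=n'\theta$ with
\eqref{eq:coprod} shows that conjugation fixes $x$ and $y$, and sends $z$
to $z+\tau_0y+\xi_1^2x$. It therefore sends $z^4$ to
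\[
z^4+\tau^2\xi_1^2y^4\neq z^4.
\]
A lift of $b^2$ would restrict to $z^4$, the only monomial with
$(s,f)=(24,4)$. Thus $\beta(b^2)=\tau h_2g$. Since $h_2c=0$, it also
follows that $\delta=cb^2$ lifts.

Next we choose $\alpha$, $\nu$, and $\gamma$. There are cochains $\Phi$
lifting $b$ and $b^2$ respectively, with $D\Phi=\tau^nM$, where
\[
(n,\pi M)=(1,\ h_1y^2+h_2^2y)\qquad\text{and}\qquad(n,\pi M)=(2,\ h_2y^4).
\]
In $\Lambda$ we have
\begin{align*}
h_0(h_1y^2+h_2^2y)&=D(xy^2+h_2^2z),\\
h_2(h_1y^2+h_2^2y)&=D(y^3),\\
h_1\cdot h_2y^4&=D(y^5).
\end{align*}
These equations have $\chi\leq1$. By \eqref{eq:lift}, they lift to
equations $h_iM=D\Psi$ in $\Omega$, where $h_i$ denotes the corresponding
cobar cocycle. The cocycles $h_i\Phi+\tau^n\Psi$ lift $\alpha$, $\nu$, and
$\gamma$, and their images under $\rho$ are $\tau xy^2$, $\tau y^3$, and
$\tau^2y^5$.

The map $\rho$ kills $u$ and $\eps$, because $\tau$ does. Modulo $\tau$,
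it is given by $\sigma$ with $h_1=0$. Moreover, $x^iy^jz^l$ has
$s-2f=3j+4l$ and $\chi=i+l$. These facts determine the other values of
$\rho$, except that $\rho(\delta)$ could be $\tau^2xy^6$. In that case,
add $\tau\alpha g$ to $\delta$.
\end{proof}

We fix these lifts, and we use the same names for monomials in $E$ and in
$H$.

\begin{lemma}
\label{lem:h2}
Modulo $\tau^2E$, we have
\begin{gather*}
h_2\cdot h_0^2\equiv\tau h_1^3,\qquad
h_2\cdot\alpha^2\equiv\tau h_1^2\gamma,\\
h_2\cdot h_0\alpha\equiv\tau h_1d,\qquad
h_2\cdot h_0\nu\equiv\tau h_1e,\qquad
h_2\cdot h_2\nu\equiv\tau h_1g.
\end{gather*}
\end{lemma}

\begin{proof}
In $\Lambda$ we have $D(x^2)=h_0^2h_2$, $Dk=h_0h_2^2$, and
$D(y^2)=h_2^3$. So the five left sides, read in $\Lambda$, are $D\phi$ for
\[
\phi=x^2,\quad x^2b^2,\quad x^2b,\quad kb,\quad y^2b.
\]
Represent the second factor by a cocycle $F$ whose image in $\Lambda$ is
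the corresponding monomial in $h_0,h_2,b$. By \eqref{eq:lift}, we can
write $D\Phi=\tau M+[\xi_1^2]F$ with $\pi\Phi=\phi$. Then $M$ is a
cocycle, and the product is $\tau$ times its class. Lemma
\ref{lem:partial} gives $\sigma M=\partial\phi$, and $\lambda M=0$ because
$\mu(M)$ is odd. The five values of $\partial\phi$ give the right sides.
\end{proof}

\subsection{The classes that lift}

By Lemmas \ref{lem:basis} and \ref{lem:gens}, and the $E$-linearity of
$\beta$,
\begin{equation}
\label{eq:second}
\beta(\ker\bb)\subset\tau h_2g\,E.
\end{equation}

\begin{prop}
\label{prop:image}
The set $\cB$ is a basis of $E/\tau$. For $j\geq1$, the group $\tau^jE$ is
spanned by the elements $\tau^n\ell$ with $n\geq j$ and $\ell\in\cL$.
\end{prop}

\begin{proof}
We have $E/\tau=\ker\beta\subset\ker\bb$, and the elements of $\cB$ lift.
For the first claim, it therefore suffices to show that
\[
\beta(b^2\bar m)=\tau h_2gm\neq0
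\]
whenever $m$ is a non-empty sum of distinct monomials in $\cC$.

If $m$ involves row $0$, $1$, or $3$, then $\lambda(h_2g\bar m)\neq0$, and
\eqref{eq:nontorsion} applies.

Otherwise $m$ lies in the span of row $4$. Lemma \ref{lem:h2} gives
$h_2gm=\tau m'$, where $\bar m'$ is a non-zero sum of monomials from row
$5$. Suppose that $\tau^2m'=0$. Then $\tau m'=\beta(\phi)$ for some
$\phi$, which lies in $\ker\bb$. By \eqref{eq:second},
$\tau m'=\tau h_2gm''$ for some $m''$. Hence
$\bar m'+h_2g\bar m''\in\im\bb$. The second summand has zero
$\sigma$-component, while $\bar m'$ and $\im\bb$ have zero
$\lambda$-component. So $\bar m'\in\im\bb$, contrary to Lemma
\ref{lem:basis}.

Each element of $\cT$ is congruent modulo $\tau$ to an element of
$\im\beta$, so $\tau\cT\subset\tau^2E$. The second claim follows by
iteration, since $\tau^nE$ vanishes when $\chi<2n$.
\end{proof}

\section{Ring structure of $\Ext_{A(2)}(\M_2,\M_2)$}
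\label{sctn:ring}

Parts (1)--(7) below follow the numbering of \cite{I}. Part (8) lists the
non-tautological entries of the multiplication table given there.

\begin{thm}[Isaksen]
\label{thm:main}
As a commutative $\M_2$-algebra, $E$ has the generators of Table
\ref{table:gen} and the following defining relations.
\begin{enumerate}
\item
$h_0h_1$, $h_1h_2$, $h_0^2h_2+\tau h_1^3$, $h_0h_2^2$, $h_2^3$.
\item
$\tau u$, $\tau h_1^2c$, $\tau h_1^2\delta+\tau^2h_0dg$, $\tau\eps$,
$\tau cd$, $\tau ce$, $\tau cg$, $\tau d\delta$, $\tau e\delta$,
$\tau g\delta$, $\tau^2h_2g$.
\item
$h_0^2\nu+\tau h_1d$, $h_0h_2\nu+\tau h_1e$, $h_2^2\nu+\tau h_1g$,
$h_0\alpha\nu+\tau h_1^2\gamma$.
\item
$h_2d+h_0e$, $h_2e+h_0g$, $h_2\alpha+h_0\nu$.
\item
$h_0c$, $h_2c$, $h_0u$, $h_2u$, $h_1\alpha$, $h_1\nu$, $h_0\gamma$,
$h_2\gamma$, $h_0\delta+\tau h_0\alpha g$, $h_2\delta+\tau h_0\nu g$,
$h_0\eps+\tau h_0\nu g$, $h_2\eps+\tau h_2\nu g$, $h_0\nu^2$, $h_2\nu^2$.
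\item
$h_0^2d+Ph_2^2$, $h_0\alpha d+Ph_2\nu$, $\alpha^2d+P\nu^2$.
\item
$\alpha^2\nu+\tau d\gamma$, $\alpha\nu^2+\tau e\gamma$,
$\nu^3+\tau g\gamma$, $\alpha^4+h_0^4\Delta^2+\tau^4Pg^2$.
\item
The equations
\begin{gather*}
c^2=h_1^2d,\quad cu=h_1^2e,\quad u^2=h_1^2g,\quad
d^2=h_1^3\gamma+Pg,\quad e^2=dg,\\
ud=ce,\quad ue=cg,\quad \nu d=\alpha e,\quad \nu e=\alpha g,\quad
d\eps=e\delta,\quad e\eps=g\delta,\\
\alpha c=\tau h_0^2g,\quad \nu c=\alpha u=\tau h_0h_2g,\quad
\nu u=\tau h_2^2g,\\
\alpha\gamma=\tau^3eg,\quad \nu\gamma=\tau^3g^2,\quad
\alpha\delta=\alpha\eps=\nu\delta=\nu\eps=0,\\
c\gamma=h_1\delta,\quad u\gamma=h_1\eps,\quad c\delta=h_1d\gamma,\quad
c\eps=u\delta=h_1e\gamma,\quad u\eps=h_1g\gamma,\\
\gamma^2=h_1^2\Delta^2+\tau^2\nu^2g,\quad \gamma\delta=h_1c\Delta^2,\quad
\gamma\eps=h_1u\Delta^2,\\
\delta^2=h_1^2d\Delta^2,\quad \delta\eps=h_1^2e\Delta^2,\quad
\eps^2=h_1^2g\Delta^2.
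\end{gather*}
\end{enumerate}
\end{thm}

The generators generate $E$ by Proposition \ref{prop:image}. We show next
that the relations hold, and then that they suffice.

\subsection{The relations hold}

Let $r\in E$ be one of the listed expressions, or the sum of the two sides
of a listed equation. Substitution from Table \ref{table:gen}, using
$a^3q=0$ and $k^2=x^2y^2+h_1^2b$, gives
\[
\bar r=0\qquad\text{and}\qquad\rho(r)=0.
\]
By Proposition \ref{prop:image}, $r$ is a sum of terms $\tau^n\ell$, where
$n\geq1$ and $\ell\in\cL$ has the same $(s,f)$ as $r$, with
$\chi(\ell)=\chi(r)-2n$. Call such an $\ell$ a \emph{candidate}. There are
none if $\chi(r)\leq1$. Table \ref{table:rel} records the positions of all
the other relations.

\begin{table}[!htbp]
\caption{Values of $(s,f)$ for the relations with $\chi\geq2$}
\label{table:rel}
\begin{tabular}{|r|l|}
\hline
$\omega$ & $(s,f)$\\
\hline
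0 & $(8,4),(28,8),(34,8),(37,8),(40,8),(48,12),(57,12),(60,12)$\\
1 & $(17,5),(23,5),(34,9)$\\
2 & $(14,6),(20,6),(23,6),(26,6),(40,10),(43,10),(46,10)$\\
3 & $(3,3),(29,7),(32,7),(35,7),(46,11),(49,11),(52,11)$\\
4 & $(15,4),(26,8),(32,8),(35,8),(38,8)$\\
5 & $(15,5),(18,5),(21,5)$\\
6 & $(38,10),(44,10),(47,10),(50,10),(64,14),(67,14),(70,14)$\\
7 & $(27,7),(30,7),(33,7)$\\
8 & $(13,4),(16,4),(33,8),(36,8)$\\
9 & $(10,5),(39,9),(42,9),(45,9)$\\
10 & $(16,6),(25,6),(28,6)$\\
11 & $(11,3),(22,7),(25,7),(28,7)$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:candidate}
Each relation has at most one candidate. It is $h_1^3$ at $(3,3)$ and
$h_1^2\gamma$ at $(27,7)$. Elsewhere it is a power of $P$ times a regular
monomial in row $\omega(r)$ of Table \ref{table:basis}.
\end{lemma}

\begin{proof}
Every relation has $\chi\leq f$. This excludes the monomials in
$h_0,\alpha,P,\Delta^2$, which have $\chi=f$.

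Now compare Tables \ref{table:basis} and \ref{table:rel} row by row, using
$\omega(P)=0$ and $\omega(\Delta^2)=8$. Apart from the monomials named in
the statement, the only members of $\cL$ in the listed positions are
\[
h_1\gamma,\quad \delta,\quad h_1\delta,\quad h_1^2\Delta^2,\quad
h_1c\Delta^2,\quad h_0\alpha\Delta^2.
\]
They have $\chi=4,5,5,8,9,12$. The relations in the same positions have
$\chi$ at most $2,3,5,8,9,8$, so none of these is a candidate.

Within one regular row, $f$ determines the number of factors from
$P,d,e,g$, and then $s$ determines the exponent of $q$. This gives
uniqueness.
\end{proof}

\begin{prop}
\label{prop:hold}
All of the relations in Theorem \ref{thm:main} hold in $E$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:candidate}, $r$ is $0$ or $\tau^n\ell$. Set aside the
positions $(3,3)$ and $(27,7)$ for the moment. If $\omega\in\{7,8,10,11\}$,
there is no candidate. If $\omega\in\{0,3,6,9\}$, then $\rho(\ell)\neq0$,
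and $\rho(r)=0$ forces $r=0$.

The relations (4) and the first two relations in (6) have no candidate,
because the regular monomial in that position is one of their own terms.

At $(3,3)$, at $(27,7)$, and for $\omega=5$, the candidate has $n=1$. But
Lemma \ref{lem:h2} and the relation $h_2\alpha=h_0\nu$ give
$r\in\tau^2E$. So $r=0$ by Proposition \ref{prop:image}.

Next, $\tau^2h_2g=\tau\beta(b^2)=0$. Linearity of $\beta$ gives
\begin{align*}
\alpha u&=\beta(h_0b^2)=\tau h_0h_2g, &
\nu u&=\beta(h_2b^2)=\tau h_2^2g,\\
h_0\eps&=\beta(\alpha b^2)=\tau h_0\nu g, &
h_2\eps&=\beta(\nu b^2)=\tau h_2\nu g.
\end{align*}
For the four relations involving $c\delta$, $c\eps$, $u\delta$, and
$u\eps$, the candidate is $h_2^2dg$, $h_2^2eg$, or $h_2^2g^2$, with $n=2$.
These relations hold because $\tau^2h_2g=0$.

Only the relations for $\alpha c$, $\nu c$, $h_0\delta$, $h_2\delta$, and
$\tau h_1^2\delta$ remain. Let $\phi=(x^2k,\,t^4p^3q)\in H$. Replace the
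last relation by
\[
r=\beta(\phi b^2)+h_1^2\delta+\tau h_0dg,
\]
which also reduces to zero, and whose product with $\tau$ is the original
relation. The five candidates are now
\[
h_2^2d,\quad h_2^2e,\quad h_2\nu d,\quad h_2\nu e,\quad h_2de,
\]
all with $n=1$. In each case $g\ell\in\cL$, so $\tau g\ell\neq0$ by
\eqref{eq:nontorsion}. It therefore suffices to prove that $gr=0$. From
$gc=eu$ and $g\delta=e\eps$ we obtain
\begin{align*}
g\alpha c&=\tau h_0h_2eg=\tau h_0^2g^2, &
g\nu c&=\tau h_2^2eg=\tau h_0h_2g^2,\\
gh_0\delta&=\tau h_0\nu eg=\tau h_0\alpha g^2, &
gh_2\delta&=\tau h_2\nu eg=\tau h_0\nu g^2.
\end{align*}
Finally, $g\phi=de+h_1^2eb$ in $H$, so
\[
g\beta(\phi b^2)=de\,\beta(b^2)+h_1^2e\,\beta(b^3)
=\tau h_0dg^2+h_1^2g\delta.\qedhere
\]
\end{proof}

\subsection{The relations suffice}

Let $R$ be the algebra presented in Theorem \ref{thm:main}. We now have a
surjection $R\to E$.

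\begin{lemma}
\label{lem:modtau}
The map $R/\tau\to E/\tau$ is an isomorphism.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:image}, it suffices to show that $\cB$ spans
$R/\tau$. There, each of $h_0,h_2,\alpha,\nu$ annihilates each of
$h_1,c,u,\gamma,\delta,\eps$.

First take a monomial with no factor from $h_0,h_2,\alpha,\nu$. Induct on
the total Adams filtration of its factors from
$c,u,d,e,\gamma,\delta,\eps$. The relations (8) lower this number if the
monomial contains two factors from $c,u,\gamma,\delta,\eps$, or if it
contains one of
\[
d^2,\quad e^2,\quad ue,\quad e\eps,\quad cde=ud^2,\quad de\delta=d^2\eps.
\]
After replacing $ud$ by $ce$ and $d\eps$ by $e\delta$, every remaining
monomial lies in $\cB$.

Now take a monomial with $i\geq1$ factors from $h_0,h_2,\alpha,\nu$. We may
assume that its other factors come from $P,d,e,g,\Delta^2$. On such
monomials $d^2=Pg$ and $e^2=dg$, so the part involving $d,e,g$ can always
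be put in $W$. Apply the rules
\begin{gather*}
h_0e\to h_2d,\qquad h_0g\to h_2e,\qquad \alpha e\to\nu d,\qquad
\alpha g\to\nu e,\\
h_0^2d\to Ph_2^2,\qquad h_0\alpha d\to Ph_2\nu,\qquad \alpha^2d\to P\nu^2.
\end{gather*}
The process ends, since each rule lowers the number of factors $h_0$ and
$\alpha$. If $i\leq2$, then replacing $h_2\alpha$ by $h_0\nu$ leaves a
regular monomial from row $1$, $2$, $3$, $4$, or $6$, multiplied by powers
of $P$ and $\Delta^2$.

By (1), (3), (4), (5), and (7), every cubic monomial in
$h_0,h_2,\alpha,\nu$ that involves $h_2$ or $\nu$ vanishes in $R/\tau$. So
if $i\geq3$, only monomials in $h_0,\alpha,P,\Delta^2$ remain. The
relation $\alpha^4=h_0^4\Delta^2$ puts these in $\cB$.
\end{proof}

\begin{lemma}
\label{lem:torsion}
Every element of $E$ annihilated by $\tau$ is the image of an element of
$R$ annihilated by $\tau$.
\end{lemma}

\begin{proof}
Let $J\subset E$ be the image of the annihilator of $\tau$ in $R$. It is
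an ideal contained in $\im\beta$. By (2), it contains $\tau h_2g$ and
\[
u,\quad \eps,\quad cd,\quad ce,\quad cg,\quad d\delta,\quad e\delta,\quad
g\delta,\quad h_1^2c,\quad h_1^2\delta+\tau h_0dg.
\]
Multiplying (1), (3), and (7) by $h_1$ shows that it also contains
\[
h_1^4,\quad h_1^2d,\quad h_1^2e,\quad h_1^2g,\quad h_1^3\gamma,\quad
h_1d\gamma,\quad h_1e\gamma,\quad h_1g\gamma.
\]
Modulo $\tau$, every monomial in $\cT$ is a multiple of one of these
displayed elements. So $J$ reduces onto $\im\bb$.

Given $m\in\im\beta$, we may therefore subtract an element of $J$ and
assume that $\bar m=0$. Then $m\in\beta(\ker\bb)$, which lies in $J$ by
\eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $r$ is a non-zero element of the kernel of $R\to E$, of least
Chow degree. By Lemma \ref{lem:modtau}, $r=\tau r'$. The image of $r'$ is
annihilated by $\tau$, so by Lemma \ref{lem:torsion} it is also the image
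of some $r''$ with $\tau r''=0$. Then $r'+r''$ lies in the kernel and has
smaller Chow degree than $r$. Hence $r'=r''$ and $r=0$, a contradiction.
\end{proof}

\begin{remark}
Our generators agree with those of \cite{I}. By Proposition
\ref{prop:image}, each is the only non-zero element of its degree, except
that one can add $\tau\alpha g$ to $\delta$ and $\tau\nu g$ to $\eps$.
Both additions change the value of $\rho$. In \cite{I}, the classes
$\Delta c$ and $\Delta u$ are defined as $\langle h_2,\tau^2g,c\rangle$
and $\langle h_2,\tau^2g,u\rangle$. Form these brackets with a
null-homotopy of $\tau^2h_2g$ that lifts $b^2$, and with null-homotopies
of $\tau^2gc$ and $\tau^2gu$ that are divisible by $\tau$. The results
reduce to $cb^2$ and $ub^2$. They are killed by $\rho$, because $h_2$,
$c$, and $u$ are. So they equal $\delta$ and $\eps$.
\end{remark}

\end{document}
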